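\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\Si}{\varSigma}
\newcommand{\GL}{\mathrm{GL}^+}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbI}{\mathbb I}
\newcommand{\calV}{\mathcal V}
\newcommand{\mfw}{\mathfrak w}
\newcommand{\Sel}{S_{\rm el}}
\newcommand{\Scpl}{S_{\rm cpl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
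\newcommand{\avg}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\STEP}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\noindent{\LARGE\bfseries Large-strain thermoviscoelasticity of simple\\[.25em] Kelvin--Voigt materials}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\emph{Abstract}: We prove the existence of global weak solutions for quasistatic Kelvin--Voigt thermoviscoelasticity at large strains, in two and three dimensions, without higher gradients in the energy or in the dissipation. All stresses are frame indifferent, the stored energy may be nonconvex and blows up under total compression, and the data may be large. The body is clamped. Two constitutive classes are covered: linear viscosity with an energy of Hencky type, and energies of polynomial growth with a viscosity that thickens superexponentially at large strain rates. The deformations are injective almost everywhere, and in the second class they are Sobolev homeomorphisms. The mechanical and the total energy balance hold as equalities. Compactness of the deformation gradient follows from a Gronwall inequality for its Young measure along almost every particle path.

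\bigskip
\noindent AMS Classification: 35Q74, 35D30, 74D10, 74F05, 74H20.

\section{Introduction}

A viscous stress at large strains has to be invariant under time-dependent rigid motions \cite{Ant98}. It then sees only the rate of the Cauchy--Green tensor $C=F^\top F$, and not the full rate of the deformation gradient $F=\nabla y$. Together with the constraint $\det F>0$, this has made global existence in several dimensions a long-standing problem, cf.\ \cite{Bal02}. For \emph{simple} materials, whose stress depends only on $F$, $\dot F$ and the temperature, there are local-in-time solutions \cite{LeM13}, measure-valued solutions \cite{Dem00}, a one-dimensional theory \cite{MOS14}, and global results for viscosities that are not frame indifferent \cite{FrD97}. For an incompressible solid with logarithmic stress, \cite{CGS23} constructs limits of approximate solutions, but leaves open in which sense the limit strain solves its evolution equation.

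Mielke and Roub\'\i\v cek \cite{MiR20} obtained global weak solutions of the quasistatic thermomechanical system by adding a second-grade energy $\mathscr H(\nabla^2y)$ with growth exponent larger than the dimension. This term makes $F$ compact, keeps $\det F$ away from zero and provides a Korn inequality. Later work in this framework treats linearization \cite{BFK23}, positivity of the temperature \cite{BFKM24}, self-contact \cite{KrR20}, nonlinear viscosity \cite{Mac24}, inertia \cite{BKS24,ABFS24} and frame-indifferent time discretizations \cite{BFHKM26}. All these papers keep the strain gradient, while the Eulerian theory of \cite{Rou22} puts a higher gradient into the viscosity. The introduction of \cite{BFHKM26} records that, beyond one dimension, existence proofs for weak solutions still require such terms.

Here we treat the system of \cite{MiR20} with $\mathscr H=0$. To our knowledge, Theorem~\ref{thm:main} is the first global large-data existence result for weak solutions of frame-indifferent simple Kelvin--Voigt solids in more than one dimension, even at constant temperature. The following points take over the tasks of the strain gradient.

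\begin{itemize}
\item[$(\alpha)$] Korn's inequality is applied in the deformed configuration, which is a fixed domain because the body is clamped. The deformation is the flow of a Sobolev velocity field. Its compactness and injectivity follow from the estimates of Crippa and De Lellis \cite{CrD08}.

\item[$(\beta)$] Oscillations of $F$ are measured by a nonconvex relative energy. Its rate contains the power of the elastic stress on the velocity fluctuations, and a div-curl relation shows that viscosity absorbs this power. What remains is a linear differential inequality at each material point, so its coefficient only has to be integrable along almost every path. This is the main new step, see Proposition~\ref{pr:strong}. It requires no convexity of the stored energy.

\item[$(\gamma)$] Without inertia the velocities may oscillate in time. We therefore apply the div-curl relation at fixed times, and average the result with a second Young measure, as is done for gradient flows in \cite{RoS06}.

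\item[$(\delta)$] Concentrations of the stress are excluded by growth conditions. With linear viscosity the deviatoric elastic stress has to be square integrable, as it is for Hencky-type energies. With superexponential thickening, polynomial growth is allowed. The second case also serves as the approximation for the first.
\end{itemize}

Propagating compactness by an evolution inequality for a defect is a well-established strategy, see \cite{Lio98} for compressible fluids, \cite{Mas11} for polymeric fluids and \cite{FrD97} for viscoelasticity. Closest in spirit to $(\beta)$ are the weights along trajectories in \cite{BrJ18} and the energy defect in \cite{BrB20}, both devised for a scalar density.

Our theorem does not contain the one in \cite{MiR20}. We clamp the whole boundary (as does \cite{ABFS24}), we use different growth conditions and local Lipschitz dependence of the viscosity on $F$, and our test functions live in the deformed configuration. With linear viscosity the deformation is only shown to be approximately differentiable. Linear viscosity combined with polynomial growth in shear remains open, see Remark~\ref{rm:open}.

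Section~\ref{se:model} describes the model and states the result, and Section~\ref{se:aux} collects tools. Section~\ref{se:disc} solves a regularized problem by time discretization. Section~\ref{se:comp} proves the compactness of temperature and strain, and Section~\ref{se:limit} removes the regularizations.

\section{Modeling of simple thermoviscoelastic materials}\label{se:model}

Let $d\in\{2,3\}$ and let $\Om\subset\R^d$ be a bounded Lipschitz domain with boundary $\Ga$. We put $I=[0,T]$, $Q=I\times\Om$, $\Si=I\times\Ga$ and $\GL=\{F\in\R^{d\times d};\ \det F>0\}$. Material points are denoted by $x$ and spatial points by $z=y(t,x)$. We write $f\circ y$ for $f(t,y(t,x))$, $\dev$ for the trace-free part of a matrix, $e(u)=\sym\nabla u$, and
\[
J=\det F,\qquad L=\dot FF^{-1},\qquad e=\sym L=\tfrac12F^{-\top}\dot CF^{-1}.
\]
The \emph{free energy} and the \emph{dissipation potential} per reference volume are
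\begin{equation}\label{potentials}
\psi=\varphi(F)+\phi(F,\theta),\qquad
\zeta=J\big(\tfrac12\,\bbM(F,\theta)e:e+N(e)\big).
\end{equation}
Both are assumed to be frame indifferent. For $N=0$ this is the ansatz $\zeta=\frac12\dot C:\mathbb D(C,\theta)\dot C$ of \cite{MiR20}. The \emph{Cauchy stress} $S=(\pl_{\dot F}\zeta+\pl_F\psi)F^\top/J$ and the \emph{dissipation rate} $\xi$ are
\begin{equation}\label{stress}
\begin{aligned}
S(F,L,\theta)&=\bbM(F,\theta)e+N'(e)+\Sel(F)+\Scpl(F,\theta),\\
\xi&=J\big(\bbM(F,\theta)e+N'(e)\big):e .
\end{aligned}
\end{equation}
Here $\Sel=\pl_F\varphi\,F^\top/J$ and $\Scpl=\pl_F\phi\,F^\top/J$, and both are symmetric by frame indifference. Let $\mfw=\phi-\theta\pl_\theta\phi$ be the thermal energy and $\mathcal K=JF^{-1}\bbK(\theta)F^{-\top}$ the pulled-back conductivity. The system of \cite{MiR20} without hyperstress reads
\begin{subequations}\label{system}
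\begin{align}
&\DIV\big(JSF^{-\top}\big)+g=0&&\text{in }Q,\\
&\pl_t\mfw(F,\theta)-\DIV(\mathcal K\nabla\theta)=\xi+J\Scpl:L&&\text{in }Q,\\
&y=\mathrm{id},\qquad \mathcal K\nabla\theta\cdot\vec n+\kappa\theta=\kappa\theta_\flat&&\text{on }\Si,\\
&y(0)=y_0,\qquad\theta(0)=\theta_0&&\text{in }\Om.
\end{align}
\end{subequations}

We first specify the kinematics.

\begin{definition}[Flows and motions]\label{def:motion}
A Borel map $y:Q\to\overline\Om$ and a field $v\in L^2(I;H^1_0(\Om;\R^d))$ form a \emph{flow} if
\[
y(t,x)=y_0(x)+\int_0^tv(t',y(t',x))\dd t'\quad\text{for a.e.\ $x$ and all $t$,}
\]
and if $y(t)$ pushes the Lebesgue measure forward to $\rho(t)\dd z$ with $\sup_t\|\rho(t)\|_{L^2}<\infty$. We then set $L=(\nabla v)\circ y\in L^1(Q)$ and let $F(\cdot,x)$ solve $\dot F=LF$, $F(0)=\nabla y_0$, so that $J=\det F>0$. A flow is a \emph{motion} if
\begin{equation}\label{cov}
\int_\Om f(y(t,x))\,J(t,x)\dd x=\int_\Om f(z)\dd z\quad\text{for all $t$ and all Borel $f\ge0$.}
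\end{equation}
\end{definition}

By Lemma~\ref{lm:twopoint} below, $y(t)$ is injective outside a fixed null set and $F(t)$ is its approximate gradient. Identity \eqref{cov} says that no cavities open. For a motion, each field $f(t,x)$ has a spatial counterpart $\tilde f(t,z)$, defined a.e.\ by $\tilde f\circ y=f$. For instance, $\tilde L=\nabla v$ and $\rho=1/\tilde J$.

\begin{definition}[Weak solution]\label{def:weak}
A \emph{weak solution} of \eqref{system} consists of a motion $(y,v)$ and a temperature $\theta\ge0$ with the following properties. We have $\tilde\theta\in L^1(I;W^{1,1}(\Om))$, and $\tilde S$, $\xi$, $J\Scpl:L$ and $\theta(1{+}|\dot y|)$ lie in $L^1(Q)$. For a.e.\ $t$ and all $u\in C_c^\infty(\Om;\R^d)$,
\begin{equation}\label{weak-mom}
\int_\Om\tilde S:e(u)\dd z=\int_\Om g\cdot(u\circ y)\dd x .
\end{equation}
For all $h\in C^1(\R^{1+d})$ with $h(T,\cdot)=0$,
\begin{align}\nonumber
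&\int_Q\bbK(\tilde\theta)\nabla\tilde\theta\cdot\nabla h\dd z\dd t+\int_\Si\kappa(\tilde\theta-\theta_\flat)h\dd\mathcal H^{d-1}\dd t
-\int_\Om\mfw(\nabla y_0,\theta_0)\,h(0,y_0)\dd x\\
&\qquad=\int_Q\Big(\mfw(F,\theta)\,\pl_t(h\circ y)+\big(\xi+J\Scpl:L\big)\,h\circ y\Big)\dd x\dd t .\label{weak-heat}
\end{align}
\end{definition}

These are the usual identities with the test functions $u\circ y$ and $h\circ y$, as in the spatial form of the equilibrium equations in \cite{Bal02}. For smooth $y$ they are equivalent to the referential weak form.

We assume that there are $s>1$, $q>2$, $\sigma\in[0,1)$ and $\alpha,K>0$ such that
\begin{subequations}\label{ass}
\begin{align}
&\varphi\in C^2(\GL),\qquad\varphi(F)\ge\alpha(J^s+J^{-q}),\qquad|\pl_F\varphi\,F^\top|\le K\varphi;\label{ass-el}\\[.3em]
\nonumber&\phi\in C^2(\GL{\times}(0,\infty)),\quad\text{$\phi$ and $\pl_F\phi$ extend continuously by $0$ to $\theta=0$,}\\
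&\qquad\alpha\le-\theta\pl^2_{\theta\theta}\phi\le K,\qquad
|\pl_F\phi\,F^\top|^2+|\theta\pl^2_{F\theta}\phi\,F^\top|^2\le KJ\varphi^\sigma;\label{ass-cpl}\\[.3em]
\nonumber&\text{$\bbM(F,\theta)$ is a symmetric map on $\R^{d\times d}_{\rm sym}$, continuous in $(F,\theta)$,}\\
&\qquad\alpha|e|^2\le\bbM(F,\theta)e:e\le K\varphi(F)J^{-1}|e|^2;\label{ass-M}\\[.3em]
&\text{$\bbM$ and $\pl_F\phi$ are locally Lipschitz in $F$, uniformly in $\theta\ge0$;}\label{ass-lip}\\[.3em]
&\text{$\bbK$ is continuous and symmetric,}\quad\alpha\bbI\le\bbK\le K\bbI,\quad\kappa>0;\\[.3em]
&g\in L^2(Q;\R^d),\qquad0\le\theta_0\in L^1(\Om),\qquad0\le\theta_\flat\in L^1(\Si);\\[.3em]
&\text{$y_0:\overline\Om\to\overline\Om$ is a bi-Lipschitz bijection,}\quad y_0|_\Ga=\mathrm{id},\quad\det\nabla y_0>0\text{ a.e.}
\end{align}
\end{subequations}
The last bound in \eqref{ass-el} is the Kirchhoff stress control of \cite{Bal02}. In addition, one of the following two conditions is to hold.
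\begin{itemize}
\item[(L)] \emph{Linear viscosity:} $N=0$, $|\bbM|\le K$, and $|\dev(\pl_F\varphi\,F^\top)|^2\le KJ\varphi$.
\item[(E)] \emph{Superexponential thickening:} $N(e)=N_0(|e|)$ is convex and $C^1$, $N\ge N(0)=0$, and $r^{-1}\log N_0(r)\to\infty$ as $r\to\infty$.
\end{itemize}
Throughout, $C$ denotes generic constants and subsequences are not relabeled. From \eqref{ass-el} and \eqref{ass-cpl} we get
\begin{equation}\label{elem}
J+J^{-1}\le C\varphi,\qquad\mfw(F,0)=0,\qquad\alpha\le\pl_\theta\mfw\le K,\qquad|\pl_F\mfw\,F^\top|^2\le CJ\varphi .
\end{equation}

\begin{theorem}[Existence for simple materials]\label{thm:main}
Assume \eqref{ass} and either {\rm(L)} or {\rm(E)}. Then \eqref{system} has a weak solution, with $\tilde\theta\in L^r(I;W^{1,r}(\Om))$ for some $r>1$. It satisfies the mechanical energy balance
\begin{equation}\label{meb}
\int_\Om\varphi(F(t))\dd x+\int_0^t\!\!\int_\Om\big(\xi+J\Scpl:L-g\cdot\dot y\big)\dd x\dd t'=\int_\Om\varphi(\nabla y_0)\dd x
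\end{equation}
for all $t$. For a.e.\ $t$, the total energy $\mathcal E=\int_\Om(\varphi(F)+\mfw(F,\theta))\dd x$ satisfies
\begin{equation}\label{teb}
\mathcal E(t)=\mathcal E(0)+\int_0^t\!\!\int_\Om g\cdot\dot y\dd x\dd t'-\int_0^t\!\!\int_\Ga\kappa(\tilde\theta-\theta_\flat)\dd\mathcal H^{d-1}\dd t' .
\end{equation}
In case {\rm(L)}, $\tilde S\in L^2(Q)$. In case {\rm(E)}, $y\in W^{1,k}(I;W^{1,k}(\Om;\R^d))$ for all $k<\infty$, and each $y(t)$ is a homeomorphism of $\overline\Om$ that fixes $\Ga$ pointwise and whose inverse lies in all $W^{1,k}$.
\end{theorem}

The choice $\phi=\theta(1-\log\theta)$ decouples the mechanics and gives the isothermal statement.

\begin{corollary}[Isothermal viscoelasticity]
Let $\varphi$, $\bbM=\bbM(F)$, $N$, $g$ and $y_0$ be as in Theorem~\ref{thm:main}. Then there is a motion satisfying \eqref{weak-mom} and \eqref{meb} with $\Scpl=0$.
\end{corollary}

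\begin{example}[Hencky solid with Newtonian viscosity]
Let $\bbM e=2\mu_1\dev e+\mu_2(\tr e)\bbI$ with $\mu_1,\mu_2>0$, and
\[
\varphi(F)=a(J)\,|\dev\log V|^2+3J^2+2J^{-3},\qquad V=(FF^\top)^{1/2}.
\]
Here $a\in C^2$ satisfies $0<a(J)\le KJ$ and $|Ja'(J)|\le Ka(J)$. The modulus $a$ may be constant outside an arbitrarily small neighborhood of $J=0$. Since $\dev(\pl_F\varphi\,F^\top)=2a(J)\dev\log V$, conditions \eqref{ass-el} and (L) hold. These are only growth conditions. Hence any positive frame-indifferent $C^2$ energy, for instance a multiwell energy, can be kept on a prescribed compact set of strains and glued to this $\varphi$ outside it.
\end{example}

\begin{example}[Polynomial growth]
Take $\varphi=c_1|F|^r+c_2J^{-q}$ with $c_1,c_2>0$ and $r\ge4$, and take $\frac12\dot C:\mathbb D(C,\theta)\dot C$ as in \cite{MiR20}, with $\mathbb D$ locally Lipschitz in $C$ uniformly in $\theta$. Add to this dissipation potential the term $\delta J(\exp|e|^2-1)$ with any $\delta>0$. If the part $\delta J|e|^2$ is put into $\bbM$, then \eqref{ass-el}, \eqref{ass-M} and (E) hold. So an arbitrarily small first-order term can replace $\mathscr H(\nabla^2y)$. Another admissible choice in (E) is $N(e)=\exp((|e|-R)_+^2)-1$, for which the viscosity is linear up to an arbitrarily large rate $R$.
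\end{example}

\begin{example}[Thermal coupling]
In both cases one may take $\phi=c\,\theta(1-\log\theta)+\frac\theta{1+\theta}\varphi_1(F)$, where $\varphi_1\in C^2_c(\GL)$ is frame indifferent and $c$ is large.
\end{example}

\section{Auxiliary results}\label{se:aux}

\subsection{Flows of Sobolev vector fields}

The first lemma adapts \cite{CrD08} to densities that are only square integrable. For approximate differentiability see also \cite{AmM07}. Functions in $H^k_0(\Om)$ are always extended by zero.

\begin{lemma}[Two-point estimate]\label{lm:twopoint}
For each flow there is $H\ge0$ with $\|H\|_{L^1(\Om)}\le C(1+\|\rho\|_{L^2(Q)}\|\nabla v\|_{L^2(Q)})$ such that
\begin{equation}\label{twopoint}
\bigg|\log\frac{|y(t,x)-y(t,x')|}{|x-x'|}\bigg|\le H(x)+H(x')
\end{equation}
for all $t$ and all $x\ne x'$ outside a null set. Moreover, $F(t)$ is the approximate gradient of $y(t)$.
\end{lemma}

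\begin{proof}
Let $\mathrm M$ be the maximal operator, which is bounded on $L^2$. For $u\in H^1(\R^d)$ and $z,z'$ outside a null set one has
\[
|u(z)-u(z')|\le c|z-z'|\big(\mathrm M|\nabla u|(z)+\mathrm M|\nabla u|(z')\big).
\]
Almost every path meets a given null subset of $Q$ only for a null set of times. So Gronwall's lemma gives \eqref{twopoint} with $H=C+c\int_I(\mathrm M|\nabla v|)\circ y\dd t$.

Fix a unit vector $a$, and put $x'=x+ra$ and $\delta_r=(y(t,x')-y(t,x))/r$. Then $\dot\delta_r=L\delta_r+R_r$. For $U\in C_c^\infty(\R\times\Om;\R^d)$ let $H_U=\int_I(\mathrm M|\nabla(v{-}U)|)\circ y\dd t$. Splitting $v=(v-U)+U$ gives
\[
\int_I|R_r|\dd t\le C\Delta_r\big(H_U(x)+H_U(x')\big)+C_U\,r\Delta_r^2,\qquad\Delta_r=\sup_t|\delta_r| .
\]
By \eqref{twopoint}, $\Delta_r$ is bounded in measure, and $\|H_U\|_{L^1}$ can be made arbitrarily small. Hence $\int_I|R_r|\dd t\to0$ locally in measure as $r\to0$, and so $\delta_r(t)\to F(t)a$ locally in measure. On $\{H\le k\}$ the map $y(t)$ agrees a.e.\ with a Lipschitz map. The gradient of that map must therefore equal $F(t)$ a.e.\ on this set.
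\end{proof}

\begin{lemma}[Compactness of motions]\label{lm:motions}
Let $(y_n,v_n)$ be motions with $\|\nabla v_n\|_{L^2(Q)}+\sup_t\int_\Om(J_n^s+J_n^{-q})\dd x\le C$. With $p=6q/(q{+}1)>4$ we have
\begin{equation}\label{pullback}
\|f\circ y_n(t)\|_{L^p}\le C\|f\|_{H^1},\qquad\|L_n(t)\|_{L^{4/3}}\le C\|\nabla v_n(t)\|_{L^2}.
\end{equation}
Along a subsequence there is a motion $(y,v)$ such that
\begin{gather*}
y_n\to y\text{ in }C(I;L^1),\qquad v_n\weak v\text{ in }L^2(I;H^1_0),\qquad\dot y_n\weak\dot y\text{ in }L^2(Q),\\
J_n(t)\weak J(t)\text{ in }L^s(\Om)\text{ for all }t,\qquad J_nL_n\weak JL\text{ in }L^1(Q).
\end{gather*}
Moreover, $f_n\to f$ in measure if and only if $\tilde f_n\to\tilde f$ in measure, where $\tilde f_n\circ y_n=f_n$. This holds both on $Q$ and at each fixed time.
\end{lemma}

\begin{proof}
We have $\int\rho_n^{q+1}\dd z=\int J_n^{-q}\dd x$, so \eqref{pullback} follows from H\"older's inequality and $H^1\subset L^6$. In particular, $\dot y_n$ is bounded in $L^2(Q)$. By \eqref{twopoint},
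\[
\int_{\Om\cap(\Om-a)}|y_n(t,x{+}a)-y_n(t,x)|\dd x\le C|a|\exp(2k)+C/k\quad\text{for all }k .
\]
The theorems of Kolmogorov--Riesz and Arzel\`a--Ascoli give $y_n\to y$ in $C(I;L^1)$. Then $\rho_n(t)$ converges weakly in $L^{q+1}$ to the density $\rho(t)$ belonging to $y(t)$.

Let the superscript $\lambda$ denote spatial mollification at scale $\lambda$. Then $\|(v_n-v_n^\lambda)\circ y_n\|_{L^1(Q)}\le C\lambda$, and the same holds for $(y,v)$. For fixed $\lambda$ we have $v_n^\lambda\circ y_n-v_n^\lambda\circ y\to0$ and $v_n^\lambda\circ y\weak v^\lambda\circ y$ in $L^1(Q)$. Hence $\dot y=v\circ y$, and $(y,v)$ is a flow.

The sequence $J_nL_n$ is bounded in $L^{2s/(s+1)}(Q)$; let $\Xi$ be its weak limit. Since $\dot J_n=J_n\tr L_n$, we have $J_n(t)\weak\bar J(t)$ for all $t$, with $\pl_t\bar J=\tr\Xi$. Identity \eqref{cov} passes to the limit with $\bar J$ in place of $J$. For $h\in C(\overline Q)$,
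\[
\int_Q(h\circ y)\,\Xi=\lim_n\int_Qh\,\nabla v_n=\int_Qh\,\nabla v=\int_Q(h\circ y)\,\bar JL .
\]
As $y(t)$ is injective outside a null set, $\Xi=\bar JL$. Thus $\pl_t\bar J=\bar J\tr L$, and $\bar J=\det F$ by Liouville's formula.

Finally, $\rho_n$ and $J_n$ are equi-integrable. So small sets correspond to small sets under $y_n(t)$, uniformly in $n$ and in both directions. By Lusin's theorem, $\tilde f\circ y_n\to\tilde f\circ y=f$ in measure. The last claim follows.
\end{proof}

\subsection{Compensated compactness}

We use the standard facts on Young measures \cite{Bald00}: they represent weak limits of equi-integrable Carath\'eodory compositions, and they give lower bounds for nonnegative ones. The following two lemmas are known, the second being a variant of \cite[Lemma 5.1]{Lio98}. We include the short proofs.

\begin{lemma}[Div-curl and Korn for Young measures]\label{lm:divcurl}
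Let $u_n\weak u$ in $H^1(\Om;\R^d)$, and let $Z_n$ be bounded in $L^2(\Om;\R^{d\times d})$ with $\DIV Z_n=0$. Let $(Z_n,\nabla u_n)$ generate the Young measure $\pi_z$ in the variables $(Z,B)$, and put $B'=B-\nabla u(z)$. Then, for a.e.\ $z$,
\[
\langle\pi_z,Z:B'\rangle=0,\qquad\langle\pi_z,|B'|^2\rangle\le2\langle\pi_z,|\sym B'|^2\rangle .
\]
\end{lemma}

\begin{proof}
By \cite[Lemma 1.2]{FMP98}, a subsequence of $u_n$ can be changed on sets of vanishing measure so that $|\nabla u_n|^2$ becomes equi-integrable. This affects neither $\pi$ nor the weak limit $u$. Then $Z_n:\nabla(u_n{-}u)$ is equi-integrable, so it converges weakly to $\langle\pi,Z:B'\rangle$. Integration by parts shows that its distributional limit is $0$.

Now apply this to the divergence-free fields $(\nabla u_n)^\top-(\DIV u_n)\bbI$. We get $\langle\pi,B'^\top{:}B'\rangle=\langle\pi,(\tr B')^2\rangle\ge0$. It remains to note that $2|\sym B'|^2=|B'|^2+B'^\top{:}B'$.
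\end{proof}

\begin{lemma}[Products]\label{lm:product}
Let $a_n\weak a$ in $L^1(Q)$ with $\pl_ta_n=\DIV p_n+r_n$, where $p_n$ and $r_n$ are bounded in $L^1(Q)$. Let $b_n\to b$ weakly* in $L^\infty(Q)$ with $\nabla b_n$ bounded in $L^1(Q)$. Then $a_nb_n\weak ab$ in $L^1(Q)$.
\end{lemma}

\begin{proof}
Let $h$ be smooth with compact support in the interior of $Q$. By equi-integrability of $a_n$, the integral $\int ha_n(b_n-b_n^\lambda)$ tends to $0$ with $\lambda$, uniformly in $n$. For fixed $\lambda$, the functions $(ha_n)^\lambda$ are bounded in $W^{1,1}(Q)$ and so converge strongly in $L^1$. Hence $\int ha_nb_n^\lambda=\int(ha_n)^\lambda b_n\to\int hab^\lambda$. Now let $\lambda\to0$.
\end{proof}

\subsection{Stresses of low integrability}

In case (L) we control only the deviatoric stress, and only up to an error that is small in $L^1$. The next lemma recovers the pressure.

\begin{lemma}[Recovery of the pressure]\label{lm:pressure}
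Let $S_n$ and $\DIV S_n$ be bounded in $L^1(\Om)$, and let $S_n\to\bar S$ in distributions with $\DIV\bar S\in H^{-1}$. Suppose that $\dev S_n=P_n+E_n$ with $P_n\weak P$ in $L^2$ and $E_n\to0$ in $L^1$. Then
\[
\|\bar S\|_{L^2}\le C\big(\|P\|_{L^2}+\|\DIV\bar S\|_{H^{-1}}+\liminf_n\|S_n\|_{L^1}\big).
\]
Moreover, there are divergence-free $Z_n\weak0$ in $L^2$ with $\|Z_n\|_{L^2}\le C\|P_n-P\|_{L^2}$ such that $S_n-\bar S-Z_n\to0$ in measure.
\end{lemma}

\begin{proof}
We have $\dev\bar S=P$, so $\nabla\tr\bar S\in H^{-1}$. On a bounded Lipschitz domain, a distribution with gradient in $H^{-1}$ lies in $L^2$, and its distance to the constants is controlled by that gradient \cite{AmG94}. This gives the first claim.

For a unit vector $\mathsf k$ put $\Pi=\bbI-\mathsf k\otimes\mathsf k$ and $\mathcal T(\mathsf k)D=(D-(\mathsf k\cdot D\mathsf k)\bbI)\Pi$. Then $(\mathcal T(\mathsf k)D)\mathsf k=0$, and every matrix $U$ satisfies
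\[
U=\mathcal T(\mathsf k)\dev U+(\mathsf k\cdot U\mathsf k)\Pi+U\mathsf k\otimes\mathsf k .
\]
In Fourier variables this says that $U=\mathcal T\dev U+\mathcal B*\DIV U$ for compactly supported fields $U$. The multiplier $\mathcal T$ is smooth and homogeneous of degree $0$, and its values are divergence free. It is bounded on $L^2$ and of weak type $(1,1)$, and its kernel is smooth away from $0$ \cite{Ste70}. The kernel $\mathcal B$ is homogeneous of degree $1-d$, hence locally integrable.

Put $Z_n=\mathcal T(1_\Om(P_n-P))$ and $U_n=h(S_n-\bar S)$ with $h\in C_c^\infty(\Om)$. On the interior of $\{h=1\}$,
\[
S_n-\bar S-Z_n=\mathcal T(hE_n)-\mathcal T\big((1_\Om-h)(P_n-P)\big)+\mathcal B*\DIV U_n .
\]
The second term tends to $0$ pointwise there. The third tends to $0$ in $L^1_{\rm loc}$, because the $\DIV U_n$ are bounded measures with a common compact support that converge weakly* to $0$. The identity shows that the distribution $\mathcal T(hE_n)$ is locally integrable on this set. Applying the weak-type bound to its mollifications, we see that it tends to $0$ in measure.
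\end{proof}

The space of admissible velocities is $\calV=H^1_0(\Om;\R^d)$ in case (L), and in case (E) it is
\[
\calV=\{u\in H^1_0(\Om;\R^d);\ N(\lambda e(u))\in L^1(\Om)\text{ for some }\lambda>0\}.
\]
The latter is a vector space. By Korn's inequality it is contained in every $W^{1,k}_0$, hence in $C(\overline\Om)$. Let $N^*$ be the convex conjugate of $N$.

\begin{lemma}[Admissible test functions]\label{lm:dual}
Assume {\rm(E)}. Let $\bar S=R+P$ with symmetric $R,P$ such that $R\in L^2$ and $N^*(P)\in L^1$. If $-\DIV\bar S=f\in L^1(\Om)$, then $\int\bar S:e(u)\dd z=\int f\cdot u\dd z$ for all $u\in\calV$.
\end{lemma}

\begin{proof}
Elements of $\calV$ are bounded, so $\calV$ is stable under multiplication by smooth functions. By a partition of unity we may thus assume that small translations in one direction move the support of $u$ into $\Om$. Translating and mollifying, we obtain $u_j\in C_c^\infty(\Om;\R^d)$ with $u_j\to u$ uniformly and in $H^1$. By Jensen's inequality, $N(\lambda e(u_j))$ is bounded by the translated and mollified $N(\lambda e(u))$, so it is equi-integrable. Since $\lambda|P:e(u_j)|\le N^*(P)+N(\lambda e(u_j))$, Vitali's theorem applies.
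\end{proof}

\section{Time discretization of a regularized problem}\label{se:disc}

For $\eps\in(0,1)$ we truncate $\theta_0$ and $\theta_\flat$ at height $1/\eps$, and we choose $g_\eps\in C(\overline Q)$ with $\|g_\eps-g\|_{L^2}\le\eps$. We replace \eqref{weak-mom} by
\begin{equation}\label{reg-mom}
\int_\Om\big(\tilde S:e(u)+\eps\nabla^4v\cdot\nabla^4u\big)\dd z=\int_\Om g_\eps\cdot(u\circ y)\dd x\quad\text{for all }u\in H^4_0(\Om;\R^d).
\end{equation}
Note that $H^4_0(\Om)\subset C^2(\R^d)$. The total dissipation rate is
\[
D(t)=\int_\Om\xi\dd x+\eps\|\nabla^4v\|^2_{L^2}.
\]

\begin{proposition}[Regularized solutions]\label{pr:reg}
Assume \eqref{ass} and {\rm(E)}. There are a motion with $v\in L^\infty(I;H^4_0)$ and a temperature $\theta\ge0$ that satisfy \eqref{reg-mom} and \eqref{weak-heat} with the regularized data. They also satisfy \eqref{meb}, with $g_\eps$ in place of $g$ and $D$ in place of $\int_\Om\xi\dd x$. For every $\eta\in(0,1)$,
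\begin{subequations}\label{est}
\begin{align}
&\sup_t\int_\Om\varphi(F)\dd x+\int_ID\dd t+\|\nabla v\|_{L^2(Q)}\le C,\label{est-mech}\\
&\|\theta\|_{L^\infty(I;L^1)}+\big\|(1+\tilde\theta)^{(1-\eta)/2}\big\|_{L^2(I;H^1)}\le C_\eta,\label{est-heat}
\end{align}
\end{subequations}
with constants independent of $\eps$ and of $N$.
\end{proposition}

\begin{proof}
As in \cite{MiR20}, we update deformation and temperature in turn. Let $t_k=k\tau$ with $T/\tau\in\mathbb N$, and let $\theta^0$ be the truncated initial temperature.

\STEP{Step 1: Mechanical step.}
Let $y\in W^{1,\infty}(\Om;\R^d)$ satisfy $\operatorname{ess\,inf}\det\nabla y>0$, put $F=\nabla y$, and let $\vartheta\ge0$ be measurable. We define $\mathfrak v(t,y,\vartheta)$ as the minimizer over $v\in H^4_0$ of the uniformly convex functional
\[
\int_\Om\Big(\frac\eps2|\nabla^4v|^2+N(e(v))\Big)\dd z+\int_\Om\Big(J\big(\tfrac12\bbM\,e+\Sel+\Scpl\big):e-g_\eps(t)\cdot v\circ y\Big)\dd x .
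\]
In the second integral $e=e(v)\circ y$, and the coefficients are evaluated at $(F,\vartheta)$. Strong monotonicity, \eqref{ass-lip} and $H^4_0\subset C^2$ show that $\mathfrak v$ is locally Lipschitz in $y\in W^{1,\infty}$, uniformly in $(t,\vartheta)$. It is also continuous in $t$, and in $\vartheta$ for convergence in measure. So the Picard--Lindel\"of theorem in $W^{1,\infty}$ solves
\[
\dot y=\mathfrak v(t,y,\theta^{k-1})\circ y
\]
locally, starting at $t_{k-1}$. The solution is $y(t)=Y(t)\circ y_0$, where $Y$ is the classical flow of a $C^2$ field $v$ vanishing outside $\Om$. Hence \eqref{cov} holds, and so does \eqref{reg-mom} with temperature $\theta^{k-1}$.

Testing with $v$ gives
\[
\frac{\rm d}{{\rm d}t}\int\varphi(F)\dd x+D=\int\big(g_\eps\cdot\dot y-J\Scpl:L\big)\dd x .
\]
Korn's inequality yields $\alpha\|\nabla v\|_{L^2}^2\le2D$. By \eqref{ass-cpl},
$|\int J\Scpl:L\dd x|\le C(\int\varphi\dd x)^{1/2}\|\nabla v\|_{L^2}$. Moreover,
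\[
\|\dot y\|^2_{L^2}\le\|v\|_{L^4}^2\|\rho\|_{L^2}\le C\|\nabla v\|^2_{L^2}\int\varphi\dd x .
\]
Therefore $\frac{\rm d}{{\rm d}t}\int\varphi+\frac12D\le C(1+\|g_\eps\|_{L^2}^2)\int\varphi$, whatever the temperature is. This gives \eqref{est-mech}.

It follows that $\int\|v\|_{C^2}\dd t\le C_\eps$. So $F$ stays in a compact subset of $\GL$ that does not depend on $\tau$, and the solution extends up to $t_k$. Testing with $v$ once more, we find $\|v(t)\|_{H^4}+\|\xi(t)\|_{L^\infty}\le C_\eps$.

\STEP{Step 2: Thermal step.}
Extend $\mfw$ and $\pl_F\phi$ by $0$ to $\theta<0$. Write $F^k=F(t_k)$ and $w^k=\mfw(F^k,\theta^k)$. We seek $\theta^k\in H^1(\Om)$ such that, for all $h\in H^1(\Om)$,
\begin{align}\nonumber
&\int_\Om\big((w^k{-}w^{k-1})h+\tau\mathcal K(F^k,\theta^{k-1})\nabla\theta^k\cdot\nabla h\big)\dd x+\int_{t_{k-1}}^{t_k}\!\int_\Ga\kappa(\theta^k{-}\theta_{\flat,\eps})h\\
&\hspace{8em}=\int_{t_{k-1}}^{t_k}\!\int_\Om\big(\xi+\pl_F\phi(F,\theta^k):\dot F\big)h\dd x\dd t .\label{disc-heat}
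\end{align}
This is the Euler--Lagrange equation of a weakly lower semicontinuous functional on $H^1$. The functional is coercive, because $\kappa>0$ and the source is bounded. So a solution exists, and the test $h=\min\{\theta^k,0\}$ shows $\theta^k\ge0$.

Let $\gamma\ge0$ be nondecreasing and Lipschitz, and put
\[
W(F,\theta)=\int_0^\theta\gamma(r)\pl_r\mfw(F,r)\dd r=\gamma(\theta)\mfw(F,\theta)-\int_0^\theta\gamma'(r)\mfw(F,r)\dd r .
\]
By the first formula and monotonicity,
\[
\gamma(\theta^k)\big(w^k-\mfw(F^k,\theta^{k-1})\big)\ge W(F^k,\theta^k)-W(F^k,\theta^{k-1}).
\]
By the second formula and \eqref{elem}, replacing $F^k$ by $F^{k-1}$ in the terms with $\theta^{k-1}$ costs little:
\begin{align*}
\gamma(\theta^k)(w^k-w^{k-1})\ge{}&W(F^k,\theta^k)-W(F^{k-1},\theta^{k-1})\\
&-C\big(\gamma(\theta^k)+\gamma(\theta^{k-1})\big)\int_{t_{k-1}}^{t_k}(J\varphi)^{1/2}|L|\dd t .
\end{align*}
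We test \eqref{disc-heat} with $\gamma(\theta^k)$, where $\gamma(r)=2-(1+r)^{-\eta}\in[1,2]$, and sum over $k$. By \eqref{est-mech},
\begin{equation}\label{disc-est}
\max_k\|\theta^k\|_{L^1}+\tau\sum_{k\ge1}\bigg(\int_\Ga\theta^k+\int_\Om\frac{\mathcal K(F^k,\theta^{k-1})\nabla\theta^k\cdot\nabla\theta^k}{(1+\theta^k)^{1+\eta}}\bigg)\le C_\eta .
\end{equation}
Together with \eqref{disc-est}, the choice $\gamma(r)=r$ gives $\tau\sum_{k\ge1}\|\theta^k\|_{H^1}^2\le C_\eps$.

\STEP{Step 3: The limit $\tau\to0$.}
Sum \eqref{disc-heat} over $j$ consecutive steps and test with $\theta^{k+j}-\theta^k$. This gives
\[
\tau\sum_{k\ge1}\int_\Om(w^{k+j}-w^k)(\theta^{k+j}-\theta^k)\dd x\le C_\eps j\tau .
\]
Since $|F^{k+j}-F^k|\le C_\eps j\tau$, \eqref{elem} yields $\tau\sum_{k\ge1}\|\theta^{k+j}-\theta^k\|_{L^2}^2\le C_\eps j\tau$. Along a subsequence, both piecewise constant interpolants of $(\theta^k)$ therefore converge in $L^2(Q)$ and a.e.\ to the same $\theta\ge0$. The left-continuous one also converges weakly in $L^2(I;H^1)$.

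The flows $Y_\tau$ are bounded in $W^{1,\infty}(I;C^2)$, so $y_\tau\to y$ in $C(I;W^{1,\infty})$. By continuity of $\mathfrak v$, we get $v_\tau(t)\to v(t)=\mathfrak v(t,y(t),\theta(t))$ in $H^4$, boundedly and for a.e.\ $t$. Hence $\xi_\tau\to\xi$ in $L^2(Q)$, and \eqref{reg-mom} and the energy balance hold in the limit.

Equation \eqref{disc-heat} passes to the referential weak heat equation, for all Lipschitz test functions that vanish at $t=T$. The test function $h\circ y$ gives \eqref{weak-heat}. Finally, $\mathcal K\nabla\theta\cdot\nabla\theta\dd x=\bbK\nabla\tilde\theta\cdot\nabla\tilde\theta\dd z$. So \eqref{est-heat} follows from \eqref{disc-est}, lower semicontinuity, and Poincar\'e's inequality with boundary term.
\end{proof}

\section{Compactness of temperature and strain}\label{se:comp}

We treat two kinds of sequences $(y_n,v_n,\theta_n)$ at once.
\begin{itemize}
\item In case (E), they are the solutions from Proposition~\ref{pr:reg} with $\eps_n\to0$ and $g_n=g_{\eps_n}$.
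\item In case (L), they are weak solutions of \eqref{system} with $N$ replaced by $N_n(e)=\delta_n(\exp|e|^2-1)$, where $\delta_n\to0$. We suppose that they satisfy \eqref{meb}, and \eqref{est} uniformly in $n$. Here $\eps_n=0$ and $g_n=g$. Such solutions will be supplied by case (E).
\end{itemize}
We write $S_n$, $\xi_n$ and $D_n$ for the stress and the dissipation rates of the $n$-th solution. The symbol $S(\cdot,\cdot,\cdot)$ is reserved for the limit law \eqref{stress}. Let $(y,v)$ be the limit motion from Lemma~\ref{lm:motions}. Its field $F$ solves $\dot F=LF$, but we do not yet know that $F_n$ converges to it.

Along each path we have
\begin{equation}\label{logs}
\Big|\frac{\rm d}{{\rm d}t}\log|F_n^{\pm1}|\Big|\le|e_n|,\qquad\Big|\frac{\rm d}{{\rm d}t}\log\varphi(F_n)\Big|\le K|e_n| .
\end{equation}
In case (E), \eqref{est-mech} gives $2\int_Q\exp(k|e_n|)\le\int_Q(J_n\exp(2k|e_n|)+J_n^{-1})\le C_k$. So \eqref{logs} and Jensen's inequality in time imply
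\begin{equation}\label{moments}
\sup_t\int_\Om\big(\varphi(F_n)+|F_n|+|F_n^{-1}|\big)^k\dd x\le C_k\quad\text{for all $k$ in case (E).}
\end{equation}

We begin with the temperature, using a monotonicity argument of the type familiar from \cite{FeN09}.

\begin{lemma}[Convergence of the temperature]\label{lm:temp}
For some $r>1$, the sequences $\theta_n(1+|\dot y_n|)$ and $J_n\Scpl(F_n,\theta_n):L_n$ are bounded in $L^r(Q)$. Along a subsequence, $\tilde\theta_n\to\tilde\theta$ weakly in $L^r(I;W^{1,r})$ and a.e.\ in $Q$, and $\theta_n\to\theta=\tilde\theta\circ y$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
By \eqref{ass-cpl}, the coupling term is bounded in $L^{2/(1+\sigma)}(Q)$. By \eqref{pullback}, both $U_n=(1+\theta_n)^{(1-\eta)/2}$ and $\dot y_n$ are bounded in $L^2(I;L^p)$. For $\mu<1$ write $1+\theta_n=(1+\theta_n)^aU_n^\mu$ with $a=1-\mu(1-\eta)/2$. H\"older's inequality bounds $(1+\theta_n)(1+|\dot y_n|)$ in the space with reciprocal exponents $(\mu+1)/2$ in time and $a+(\mu+1)/p$ in space. Since $p>4$, both are less than $1$ if $\mu$ is close to $1$ and $\eta$ is small.

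With $c=1-1/s$ we have $\int(1+\tilde\theta_n)^c\dd z\le\|1+\theta_n\|_{L^1}^c\|J_n\|_{L^s}\le C$. Therefore
\[
\int_Q(1+\tilde\theta_n)^{1-\eta+2c/3}\le C\int_I\|\tilde U_n\|_{L^6}^2\dd t\le C .
\]
For $\eta<c/3$ the exponent exceeds $1+\eta$. As $(1+\tilde\theta_n)^{-1-\eta}|\nabla\tilde\theta_n|^2$ is bounded in $L^1(Q)$, H\"older's inequality bounds $\nabla\tilde\theta_n$ in some $L^r(Q)$ with $r>1$, as in \cite{BoG89}.

For rational $k>0$ put $a_n^k=\rho_n\big(\mfw(\tilde F_n,\tilde\theta_n)-\mfw(\tilde F_n,k)\big)$. This sequence is equi-integrable, because $\rho_n$ and $\theta_n$ are. Let $a^k$ be its weak limit. By \eqref{weak-heat} and the chain rule for $\mfw(F_n,k)$ along paths,
\[
\pl_ta_n^k+\DIV\big(a_n^kv_n-\bbK(\tilde\theta_n)\nabla\tilde\theta_n\big)\quad\text{is bounded in }L^1(Q).
\]
The flux is bounded in $L^1(Q)$ as well. Let $\gamma(r)=r/(1+r)$, and let $\bar\gamma<1$ be the weak* limit of $\gamma(\tilde\theta_n)$. Lemma~\ref{lm:product} gives $a_n^k(\gamma(\tilde\theta_n)-\gamma(k))\weak a^k(\bar\gamma-\gamma(k))$.

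Let $\pi$ be the Young measure of $(\rho_n,\tilde\theta_n)$. It is concentrated on $\{\rho>0\}$, since $\int\rho_n^{1-s}\dd z=\int J_n^s\dd x\le C$. By \eqref{elem}, a.e.\ in $Q$,
\[
\alpha\big\langle\pi,\rho\,(\theta-k)(\gamma(\theta)-\gamma(k))\big\rangle\le K\langle\pi,\rho\,(\theta+k)\rangle\,|\bar\gamma-\gamma(k)| .
\]
By continuity this holds for all $k\ge0$. The choice $k=\gamma^{-1}(\bar\gamma)$ shows that the $\theta$-marginal of $\pi$ is a Dirac mass. Thus $\tilde\theta_n$ converges in measure, and so does $\theta_n$ by Lemma~\ref{lm:motions}.
\end{proof}

We may also assume that $g_n(t)\to g(t)$ in $L^2$ for a.e.\ $t$. We call $t$ \emph{good} if this holds, if $\theta_n(t)\to\theta(t)$ a.e., and if all approximate momentum equations hold at time $t$. Almost every $t$ is good.

\begin{lemma}[Young measures at a fixed time]\label{lm:fixed}
Let $t$ be good. Suppose that along some subsequence $D_n(t)\to D<\infty$ and $(F_n(t),L_n(t))$ generates a Young measure $\nu_x$ on $\GL\times\R^{d\times d}$, with variables $(A,B)$. Put
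\[
\avg f(x)=\frac{\langle\nu_x,f\det A\rangle}{J(t,x)},\qquad\ell=\avg B,\qquad S=S(A,B,\theta(t,x)).
\]
Then $\avg1=1$, $\ell=(\nabla u)\circ y(t)$ for some $u\in\calV$, and
\begin{subequations}\label{fixed}
\begin{align}
&\avg{|B-\ell|^2}\le2\avg{|\sym(B-\ell)|^2}\quad\text{a.e.},\label{fixed-korn}\\
&\avg{S:(B-\ell)}\le0\quad\text{a.e.},\label{fixed-divcurl}\\
&\int_\Om\big\langle\nu_x,\det A\,(|B|^2+|\Sel(A)|^2)\big\rangle\dd x\le C\big(1+D+\|g(t)\|_{L^2}^2\big).\label{fixed-bound}
\end{align}
\end{subequations}
The field $\bar S$ with $\bar S\circ y(t)=\avg S$ satisfies
\begin{equation}\label{fixed-mom}
\int_\Om\bar S:e(u')\dd z=\int_\Om g(t)\cdot u'\circ y(t)\dd x\quad\text{for all }u'\in\calV .
\end{equation}
\end{lemma}

\begin{proof}
We suppress $t$. Since $J_n\weak J$ in $L^s$, we have $\avg1=1$. For $f\in C_c(\GL\times\R^{d\times d})$ and $h\in C(\overline\Om)$,
\[
\int h\,f(\tilde F_n,\nabla v_n)\dd z=\int(h\circ y_n)f(F_n,L_n)J_n\dd x\to\int(h\circ y)\avg f\,J\dd x .
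\]
Hence $\avg\cdot(x)$ is the Young measure of $(\tilde F_n,\nabla v_n)$ at $z=y(x)$. Moreover, $\tilde\theta_n\to\tilde\theta$ in measure. The $v_n$ are bounded in $H^1_0$, so $v_n\weak u$ with $(\nabla u)\circ y=\ell$. Lemma~\ref{lm:divcurl} gives \eqref{fixed-korn}, and the bound for $B$ in \eqref{fixed-bound} follows from Korn's inequality. For continuous $u'$ the loads $\int g_n\cdot u'\circ y_n\dd x$ converge to the right-hand side of \eqref{fixed-mom}.

\STEP{Case (E).}
Write $\tilde S_n=R_n+N'(e(v_n))$. We have
\[
\int\big(N(e(v_n))+N^*(N'(e(v_n)))\big)\dd z=\int N'(e(v_n)):e(v_n)\dd z\le D_n .
\]
Thus $u\in\calV$, and $v_n$ is bounded in every $W^{1,k}$, so that $v_n\to u$ uniformly. By \eqref{moments}, the fields $R_n$ and $\Sel(\tilde F_n)$ are bounded in every $L^k$. This proves \eqref{fixed-bound}. Since $|N'(e)|\,|e|=N'(e):e$, the sequence $N'(e(v_n))$ is equi-integrable. So $\tilde S_n\weak\bar S$ in $L^1$, and by convexity of $N^*$ the limit has the form required in Lemma~\ref{lm:dual}.

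Because $\eps_n\|v_n\|_{H^4}^2\le C$, the regularizing term in \eqref{reg-mom} vanishes in the limit for smooth test functions. Lemma~\ref{lm:dual} then gives \eqref{fixed-mom}.

Next we test \eqref{reg-mom} with $hv_n$, where $0\le h\in C_c^\infty(\Om)$. By interpolation,
\[
\eps_n\int\nabla^4v_n\cdot\nabla^4(hv_n)\dd z\ge-C\eps_n\|v_n\|_{H^4}^{7/4}\|v_n\|_{L^2}^{1/4}\to0 .
\]
Using \eqref{fixed-mom} with $u'=hu$, we obtain
\begin{align*}
\limsup_n\int h\,\tilde S_n:e(v_n)\dd z&\le\int g\cdot(hu)\circ y\dd x-\int\bar S:(u\otimes\nabla h)\dd z\\
&=\int h\,\bar S:e(u)\dd z .
\end{align*}
Here $R_n:e(v_n)$ is equi-integrable and $N'(e(v_n)):e(v_n)\ge0$. So the left-hand side is at least $\int(h\circ y)\avg{S:B}J\dd x$. As $h$ is arbitrary, \eqref{fixed-divcurl} follows.

\STEP{Case (L).}
Put $E_n'=N_n'(e(v_n))$. For every $R>0$ we have $\|E_n'\|_{L^1}\le C_R\delta_n+D_n/R$, so $E_n'\to0$ in $L^1$. By (L), \eqref{ass-el}, \eqref{ass-cpl} and \eqref{est-mech},
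\[
\|\tilde S_n-E_n'\|_{L^1}^2+\|\dev(\tilde S_n-E_n')\|_{L^2}^2\le C(1+D_n).
\]
Further, $-\DIV\tilde S_n=\rho_n\tilde g_n$ is bounded in $L^1$. By \eqref{pullback}, its $H^{-1}$ norm is at most $C\|g\|_{L^2}$. Along a further subsequence, Lemma~\ref{lm:pressure} applies. It provides the distributional limit $S_*\in L^2$ of $\tilde S_n$, and divergence-free $Z_n\weak0$ in $L^2$, such that
\begin{gather*}
S(\tilde F_n,\nabla v_n,\tilde\theta_n)-S_*-Z_n\to0\quad\text{in measure},\\
\limsup_n\|S_*+Z_n\|_{L^2}^2\le C(1+D+\|g\|^2_{L^2}).
\end{gather*}
Consequently, $(Z_n,\nabla v_n)$ generates the law of $(S-S_*,B)$ under $\avg\cdot$. It follows that $\bar S=S_*$, which gives \eqref{fixed-mom}. It also follows that $\int\avg{|S|^2}J\dd x\le C(1+D+\|g\|_{L^2}^2)$. Subtracting the viscous and the coupling stress yields \eqref{fixed-bound}. Finally, Lemma~\ref{lm:divcurl} gives \eqref{fixed-divcurl} with equality.
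\end{proof}

\begin{proposition}[Strong convergence of strain and strain rate]\label{pr:strong}
Along a subsequence, $F_n(t)\to F(t)$ in measure for every $t$, and $L_n\to L$ in measure on $Q$. For a.e.\ $t$ we have $v(t)\in\calV$, and \eqref{weak-mom} holds for all $u\in\calV$. Moreover, $J|\Sel(F)|^2\in L^1(Q)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Two levels of Young measures.}
By \eqref{logs} and \eqref{pullback},
\begin{equation}\label{tight}
\int_\Om\log\big(|F_n(t)|+|F_n(t)^{-1}|\big)\dd x\le C,\qquad\|L_n(t)\|_{L^{4/3}}^2\le CD_n(t).
\end{equation}
For $f\in C^1_c(\GL)$ and $h\in C(\overline\Om)$, the functions $t\mapsto\int hf(F_n(t))\dd x$ are bounded in $H^1(I)$. Hence, along one subsequence, $F_n(t)$ generates a Young measure $\lambda_{t,x}$ on $\GL$ for \emph{every} $t$. By \eqref{est-mech}, $\int\langle\lambda_{t,x},\varphi\rangle\dd x\le C$.

Let $\mu_n(t)$ be the law of $(x,F_n(t,x),L_n(t,x))$ under the normalized Lebesgue measure on $\Om$. The pairs $\omega_n(t)=(\mu_n(t),D_n(t))$ take values in the Polish space
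\[
X=\mathrm{Prob}(\overline\Om\times\GL\times\R^{d\times d})\times[0,\infty),
\]
where the first factor carries the narrow topology. By \eqref{tight} and \eqref{est-mech}, the maps $\omega_n:I\to X$ are tight. A subsequence of a tight sequence generates a Young measure $(\Lambda_t)_{t\in I}$ on $X$, and for a.e.\ $t$ the measure $\Lambda_t$ is concentrated on the cluster points of $(\omega_n(t))_n$, see \cite{Bald00}.

Thus, for a.e.\ $t$ and $\Lambda_t$-a.e.\ $\omega=(\mu,D)$, Lemma~\ref{lm:fixed} applies to the disintegration $\nu^\omega_x$ of $\mu$. We choose $\nu_x^\omega$ jointly measurable and denote the corresponding $\ell$ and $u$ by $\ell^\omega$ and $u^\omega$. Three facts will be used.
\begin{itemize}
\item[(a)] The $A$-marginal of $\nu^\omega_x$ is $\lambda_{t,x}$, and so it does not depend on $\omega$.
\item[(b)] The Young measure of $(F_n,L_n)$ on $Q$ is $\nu_{t,x}=\int\nu^\omega_x\dd\Lambda_t(\omega)$. Since $J_nL_n\weak JL$, we have $L(t,x)=\int\ell^\omega(x)\dd\Lambda_t(\omega)$.
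\item[(c)] Since $\int_I\int D\dd\Lambda_t\dd t\le C$, estimate \eqref{fixed-bound} shows that the function $\langle\nu_{t,x},\det A\,(|B|^2+|\Sel(A)|^2)\rangle$ lies in $L^1(Q)$.
\end{itemize}

\STEP{Step 2: Evolution of a relative energy.}
Choose a smooth $\chi:\R^{d\times d}\to[0,1]$ that equals $|G-\bbI|^2$ near $\bbI$, is positive for $G\ne\bbI$, and equals $1$ for $|G-\bbI|\ge\frac12$. With $G=AF^{-1}$ we define
\begin{equation}\label{beta}
\beta(A,F)=\chi(G)\,\varphi(A),\qquad b(t,x)=\langle\lambda_{t,x},\beta(\cdot,F(t,x))\rangle .
\end{equation}
If $\dot A=BA$ and $\dot F=\ell F$, then $\dot G=BG-G\ell$, and the time derivative of $\beta$ is
\[
\Theta(A,B;F,\ell)=\chi(G)\det A\;\Sel(A):B+\varphi(A)\,\chi'(G):(BG-G\ell).
\]
We claim that, for every $t$ and a.e.\ $x$,
\begin{equation}\label{b-evol}
b(t,x)=\int_0^t\big\langle\nu_{t',x},\Theta(\cdot,\cdot;F,L)\big\rangle\dd t' .
\end{equation}

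To see this, replace $\varphi$ in \eqref{beta} by $T_k(\varphi)$, and call the result $\beta_k$. Here $T_k$ is smooth, $0\le T_k'\le1$, $T_k(r)=r$ for $r\le k$, and $T_k$ is constant for $r\ge2k$. By \eqref{ass-el}, $|\pl_t\beta_k(F_n,F)|\le C_k(|L_n|+|L|)$, which is equi-integrable on $Q$. Also $\beta_k(F_n(0),F(0))=0$. Integrating in time and letting $n\to\infty$ weakly in $L^1(\Om)$, we get the truncated form of \eqref{b-evol}.

Now let $k\to\infty$. For a.e.\ $x$ the path $F(\cdot,x)$ stays in a compact subset of $\GL$, and $\chi'$ is supported in $\{|G-\bbI|\le\frac12\}$. So the integrands are dominated by $\det A\,|\Sel(A)||B|+C_x(|B|+|L|)$. By (c) this majorant is integrable with respect to $\nu_{t',x}\dd t'$ for a.e.\ $x$. This proves \eqref{b-evol}.

The function $\Theta$ is affine in $\ell$, with a coefficient that depends only on $A$ and $F$. Hence (a) and (b) give
\begin{equation}\label{average}
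\big\langle\nu_{t,x},\Theta(\cdot,\cdot;F,L)\big\rangle=\int\big\langle\nu^\omega_x,\Theta(\cdot,\cdot;F,\ell^\omega)\big\rangle\dd\Lambda_t(\omega).
\end{equation}

\STEP{Step 3: The pointwise inequality.}
Fix $(t,\omega,x)$ outside a null set. We write $\langle\cdot\rangle$ for integration against $\nu_x^\omega$, omit the argument $\theta(t,x)$, and set
\[
\ell=\ell^\omega(x),\qquad e'=\sym(B-\ell),\qquad m^2=\langle\det A\,|B-\ell|^2\rangle .
\]
Below, $C_F$ denotes constants that are locally bounded in $F\in\GL$ and independent of $\theta$. We prove that
\begin{equation}\label{key}
\langle\Theta(\cdot,\cdot;F,\ell)\rangle\le-\frac\alpha8m^2+C_F(1+|\ell|^2)\,b .
\end{equation}
Split $\Theta$ into four terms:
\begin{align*}
\Theta={}&\chi\det A\;\Sel(A):e'+\chi\det A\;\Sel(A):\ell\\
&+\varphi(A)\chi':(B-\ell)G+\varphi(A)\chi':(\ell G-G\ell).
\end{align*}
The second term is at most $K|\ell|\beta$ by \eqref{ass-el}. On the support of $\chi'$ we have $|\chi'|+|G-\bbI|\le C\chi^{1/2}$. Since $\ell G-G\ell=\ell(G-\bbI)-(G-\bbI)\ell$, the fourth term is at most $C|\ell|\beta$. On the same support, $A$ ranges over a compact subset of $\GL$ determined by $F$. So the mean of the third term is at most $C_F\,m\,b^{1/2}\le\frac\alpha8m^2+C_Fb$.

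For the first term we use the identity
\[
\chi\Sel(A)=\big[S(A,B)-S(F,\ell)\big]-\bbM(A)e'-\big[N'(\sym B)-N'(\sym\ell)\big]+R,
\]
where
\[
R=\Sel(F)-(1{-}\chi)\Sel(A)-\big(\bbM(A){-}\bbM(F)\big)\sym\ell-\big(\Scpl(A){-}\Scpl(F)\big).
\]
Multiply by $\det A\;e'$ and take the mean. The first bracket contributes at most $0$, by \eqref{fixed-divcurl} and $\langle\det A\;e'\rangle=0$. The term with $N'$ contributes at most $0$ by monotonicity. Young's inequality and \eqref{fixed-korn} then give
\[
\langle\chi\det A\;\Sel(A):e'\rangle\le-\frac\alpha4m^2+\frac12\big\langle\det A\;\bbM(A)^{-1}R:R\big\rangle .
\]
It remains to check that
\begin{equation}\label{R}
\det A\;\bbM(A)^{-1}R:R\le C_F(1+|\ell|^2)\,\beta(A,F).
\end{equation}
If $|G-\bbI|\le\frac12$, then \eqref{ass-lip} and $\varphi\in C^2$ give $|R|\le C_F(1+|\ell|)|G-\bbI|$, and \eqref{R} follows. Otherwise $\chi=1$ and $\beta=\varphi(A)$, and the term $\Sel(A)$ is absent from $R$. In that case \eqref{R} follows from $\bbM\ge\alpha$ and the bounds
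\[
\det A\le C\varphi(A),\qquad\det A\,|\bbM(A)|\le C\varphi(A),\qquad\det A\,|\Scpl(A)|^2\le C\varphi(A).
\]
This proves \eqref{key}.

\STEP{Step 4: Gronwall's lemma along paths.}
By Jensen's inequality,
\[
\int|\ell^\omega(x)|^2\dd\Lambda_t(\omega)\le\frac{\langle\nu_{t,x},\det A\,|B|^2\rangle}{J(t,x)} .
\]
For a.e.\ $x$ the right-hand side is integrable in $t$ by (c), and both $C_{F(t,x)}$ and $1/J(t,x)$ are bounded in $t$. Let $\hat b(t,x)$ be the right-hand side of \eqref{b-evol}. For a.e.\ $x$ it is absolutely continuous in $t$, vanishes at $t=0$, and equals $b\ge0$ for a.e.\ $t$. By \eqref{average} and \eqref{key},
\[
\pl_t\hat b+\frac\alpha8\int m^2\dd\Lambda_t\le c_x(t)\,\hat b\qquad\text{with }c_x\in L^1(I).
\]
Hence $\hat b\equiv0$, and $m=0$ a.e. By \eqref{b-evol}, $\lambda_{t,x}=\delta_{F(t,x)}$ for every $t$ and a.e.\ $x$. So $F_n(t)\to F(t)$ in measure, and $\nu^\omega_x=\delta_{(F(t,x),\ell^\omega(x))}$.

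\STEP{Step 5: No oscillations in time.}
By \eqref{fixed-mom}, each $u^\omega\in\calV$ now solves
\[
\int_\Om S(\tilde F,\nabla u^\omega,\tilde\theta):e(u')\dd z=\int_\Om g\cdot u'\circ y\dd x\quad\text{for all }u'\in\calV
\]
at time $t$. Testing with the difference of two solutions and using strict monotonicity, we see that $u^\omega$ does not depend on $\omega$. By (b), $u^\omega=v(t)$. Hence $\nu_{t,x}=\delta_{(F,L)}$, which means that $L_n\to L$ in measure. The last assertion follows from (c).
\end{proof}

\section{Limit passages $\eps\to0$ and $\delta\to0$}\label{se:limit}

\begin{proposition}[The limit is a weak solution]\label{pr:limit}
For either kind of sequence in Section~\ref{se:comp}, the limit $(y,v,\theta)$ is a weak solution of \eqref{system}. It satisfies \eqref{meb} and \eqref{teb}, and \eqref{est} with the same constants.
\end{proposition}

\begin{proof}
\emph{Step 1: Mechanical energy balance.}
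The bounds \eqref{est} pass to the limit by Fatou's lemma and weak lower semicontinuity. They imply $\tilde S\in L^1(Q)$. Proposition~\ref{pr:strong} gives \eqref{weak-mom} and allows the test $u=v(t)$. It also shows that $\pl_t\varphi(F)=J\Sel(F):L$ lies in $L^1(Q)$. Integration in time yields \eqref{meb}.

\STEP{Step 2: Convergence of the dissipation.}
By Lemma~\ref{lm:temp} and Vitali's theorem, the coupling terms $J_n\Scpl(F_n,\theta_n):L_n$ converge in $L^1(Q)$. Also $\int_Qg_n\cdot\dot y_n\to\int_Qg\cdot\dot y$. Comparing the energy balances at time $T$, we find
\[
\limsup_n\bigg(\int_\Om\varphi(F_n(T))\dd x+\int_Q\xi_n\bigg)\le\int_\Om\varphi(F(T))\dd x+\int_Q\xi .
\]
The integrands are nonnegative and converge in measure. In case (L) this uses that $J_nN_n'(e_n):e_n\to0$ in measure. By the lemmas of Fatou and Scheff\'e, $\xi_n\to\xi$ in $L^1(Q)$.

\STEP{Step 3: Heat equation.}
By Lemma~\ref{lm:motions}, $\nabla v_n\to\nabla v$ in measure. Thus $v_n\to v$ in $L^1(Q)$, and $\dot y_n\to\dot y$ in measure. By Lemma~\ref{lm:temp} and Vitali's theorem, $\mfw(F_n,\theta_n)$ and $\mfw(F_n,\theta_n)\dot y_n$ converge in $L^1(Q)$. The heat flux and the boundary term converge weakly, by the same lemma. Hence \eqref{weak-heat} holds. Taking test functions $h=h(t)$ and adding \eqref{meb} gives \eqref{teb}.
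\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (E), existence and the energy balances follow from Propositions~\ref{pr:reg} and~\ref{pr:limit}. The fields $\nabla v_n$ are bounded in every $L^k(Q)$ by Korn's inequality. Together with \eqref{moments}, this bounds $y_n$ in $W^{1,k}(I;W^{1,k})$ and $y_n(t)^{-1}$ in $W^{1,k}$, for all $k$. So for each $t$, both $y_n(t)$ and $y_n(t)^{-1}$ converge uniformly along a subsequence. The limits are inverse to each other and fix $\Ga$ pointwise.

In case (L), we apply case (E) with $N_n(e)=\delta_n(\exp|e|^2-1)$. The constants in \eqref{est} do not depend on $N$. So the resulting solutions form a sequence of the second kind in Section~\ref{se:comp}, and Proposition~\ref{pr:limit} applies again. Finally, $\tilde S\in L^2(Q)$ follows from Proposition~\ref{pr:strong}, \eqref{ass-cpl} and $|\bbM|\le K$.
\end{proof}

\begin{remark}[What remains open]\label{rm:open}
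The differential inequality \eqref{key} does not use the growth restriction in (L). That restriction enters through Lemma~\ref{lm:fixed}, where it puts the stress in duality with the velocity gradient. For a neo-Hookean solid with linear viscosity, the energy bounds the elastic stress only in $L^1$, and we cannot exclude its concentration. We also do not treat traction boundary conditions, for which the deformed domain is unknown and may be irregular, nor do we treat inertia.
\end{remark}

\begin{thebibliography}{BFHKM26}\small

\bibitem[ABFS24]{ABFS24} S.~Almi, R.~Badal, M.~Friedrich, S.~Schwarzacher. Thermo-elastodynamics of nonlinearly viscous solids. arXiv:2409.01229.

\bibitem[AmG94]{AmG94} C.~Amrouche, V.~Girault. Decomposition of vector spaces and application to the Stokes problem in arbitrary dimension. \emph{Czechoslovak Math. J.} 44, 109--140, 1994.

\bibitem[AmM07]{AmM07} L.~Ambrosio, J.~Mal\'y. Very weak notions of differentiability. \emph{Proc. Roy. Soc. Edinburgh A} 137, 447--455, 2007.

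\bibitem[Ant98]{Ant98} S.~S.~Antman. Physically unacceptable viscous stresses. \emph{Z. Angew. Math. Phys.} 49, 980--988, 1998.

\bibitem[Bal02]{Bal02} J.~M.~Ball. Some open problems in elasticity. In \emph{Geometry, Mechanics, and Dynamics}, 3--59. Springer, 2002.

\bibitem[Bald00]{Bald00} E.~J.~Balder. Lectures on Young measure theory and its applications in economics. \emph{Rend. Istit. Mat. Univ. Trieste} 31, Suppl.~1, 1--69, 2000.

\bibitem[BFHKM26]{BFHKM26} R.~Badal, M.~Friedrich, M.~Hor\'ak, M.~Kru\v z\'\i k, L.~Machill. Frame-indifferent discretization in nonlinear thermoviscoelasticity: analysis and numerical simulations. arXiv:2604.27923.

\bibitem[BFK23]{BFK23} R.~Badal, M.~Friedrich, M.~Kru\v z\'\i k. Nonlinear and linearized models in thermoviscoelasticity. \emph{Arch. Ration. Mech. Anal.} 247, Art.~5, 2023.

\bibitem[BFKM24]{BFKM24} R.~Badal, M.~Friedrich, M.~Kru\v z\'\i k, L.~Machill. Positive temperature in nonlinear thermoviscoelasticity and the derivation of linearized models. arXiv:2407.02035.

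\bibitem[BKS24]{BKS24} B.~Bene\v sov\'a, M.~Kampschulte, S.~Schwarzacher. A variational approach to hyperbolic evolutions and fluid-structure interactions. \emph{J. Eur. Math. Soc.} 26, 2024.

\bibitem[BoG89]{BoG89} L.~Boccardo, T.~Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87, 149--169, 1989.

\bibitem[BrB20]{BrB20} D.~Bresch, C.~Burtea. Global existence of weak solutions for the anisotropic compressible Stokes system. \emph{Ann. Inst. H. Poincar\'e C} 37, 1271--1297, 2020.

\bibitem[BrJ18]{BrJ18} D.~Bresch, P.-E.~Jabin. Global existence of weak solutions for compressible Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous stress tensor. \emph{Ann. of Math.} 188, 577--684, 2018.

\bibitem[CGS23]{CGS23} G.~Ciampa, G.~G.~Giusteri, A.~G.~Soggiu. Viscoelasticity, logarithmic stresses, and tensorial transport equations. arXiv:2306.14049.

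\bibitem[CrD08]{CrD08} G.~Crippa, C.~De Lellis. Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616, 15--46, 2008.

\bibitem[Dem00]{Dem00} S.~Demoulini. Weak solutions for a class of nonlinear systems of viscoelasticity. \emph{Arch. Ration. Mech. Anal.} 155, 299--334, 2000.

\bibitem[FeN09]{FeN09} E.~Feireisl, A.~Novotn\'y. \emph{Singular Limits in Thermodynamics of Viscous Fluids}. Birkh\"auser, 2009.

\bibitem[FMP98]{FMP98} I.~Fonseca, S.~M\"uller, P.~Pedregal. Analysis of concentration and oscillation effects generated by gradients. \emph{SIAM J. Math. Anal.} 29, 736--756, 1998.

\bibitem[FrD97]{FrD97} G.~Friesecke, G.~Dolzmann. Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy. \emph{SIAM J. Math. Anal.} 28, 363--380, 1997.

\bibitem[KrR20]{KrR20} S.~Kr\"omer, T.~Roub\'\i\v cek. Quasistatic viscoelasticity with self-contact at large strains. \emph{J. Elasticity} 142, 433--445, 2020.

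\bibitem[LeM13]{LeM13} M.~Lewicka, P.~B.~Mucha. A local existence result for a system of viscoelasticity with physical viscosity. \emph{Evol. Equ. Control Theory} 2, 337--353, 2013.

\bibitem[Lio98]{Lio98} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2}. Oxford University Press, 1998.

\bibitem[Mac24]{Mac24} L.~Machill. Nonlinear relations of viscous stress and strain rate in nonlinear viscoelasticity. arXiv:2409.11882.

\bibitem[Mas11]{Mas11} N.~Masmoudi. Global existence of weak solutions to macroscopic models of polymeric flows. \emph{J. Math. Pures Appl.} 96, 502--520, 2011.

\bibitem[MiR20]{MiR20} A.~Mielke, T.~Roub\'\i\v cek. Thermoviscoelasticity in Kelvin--Voigt rheology at large strains. \emph{Arch. Ration. Mech. Anal.} 238, 1--45, 2020. arXiv:1903.11094.

\bibitem[MOS14]{MOS14} A.~Mielke, C.~Ortner, Y.~\c Seng\"ul. An approach to nonlinear viscoelasticity via metric gradient flows. \emph{SIAM J. Math. Anal.} 46, 1317--1347, 2014.

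\bibitem[RoS06]{RoS06} R.~Rossi, G.~Savar\'e. Gradient flows of non convex functionals in Hilbert spaces and applications. \emph{ESAIM Control Optim. Calc. Var.} 12, 564--614, 2006.

\bibitem[Rou22]{Rou22} T.~Roub\'\i\v cek. Visco-elastodynamics at large strains Eulerian. \emph{Z. Angew. Math. Phys.} 73, Art.~80, 2022.

\bibitem[Ste70]{Ste70} E.~M.~Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\end{thebibliography}
\end{document}
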